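\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Kl}{\mathbf K}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cup product formula for smooth toric varieties]
{A short proof of the cup product formula for smooth toric varieties
and quotients of moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz showed that the cohomology ring of a smooth toric variety, or of a
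partial quotient of a moment-angle complex, is computed by a Koszul complex
with a twisted product, and that the twist can be dropped if $2$ is
invertible. His proof rests on the homotopy Gerstenhaber formality of
Davis--Januszkiewicz spaces. We prove both statements directly from singular
chains and the shuffle map. The twisting terms appear as the first derivatives
of a matrix factorization of a Laurent polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $V$ and a simplicial complex $\Sigma$ on it. The torus
$T=(S^1)^V$ acts coordinatewise on the moment-angle complex
\begin{equation}
  Z_\Sigma=\bigcup_{\sigma\in\Sigma}(D^2)^\sigma\times(S^1)^{V\setminus\sigma}.
\end{equation}
Let $K\subset T$ be a closed subgroup, and put $L=T/K$. If $K$ acts freely,
then $X_\Sigma=Z_\Sigma/K$ is called a \emph{partial quotient}, and its
cohomology is the equivariant cohomology $H_K^*(Z_\Sigma)$. Every smooth toric
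variety, compact or not, has the homotopy type of a partial quotient.
Coefficients are taken in a commutative ring $\kk$ with unit, and $\kk[\Sigma]$
is the Stanley--Reisner ring, with generators $t_v$ of degree $2$.

Buchstaber and Panov proposed that the cohomology ring of a partial quotient is
$\Tor_{H^*(BL)}(\kk,\kk[\Sigma])$, see \cite[Thm.~7.37]{BP02}. Franz proved
this additively \cite{Fr06}. For $K=1$ the ring structure was confirmed by
Franz \cite{Fr03b} and by Baskakov--Buchstaber--Panov \cite{BBP}. The general
case was settled by Franz in \cite{Fr21}. There he observed that the proposed
product is wrong for $S^3/\{\pm1\}$ and $\kk=\Z_2$, and he proved the two
theorems below.

\begin{theorem}\label{thm:two}
If $2$ is a unit in $\kk$, then $H_K^*(Z_\Sigma)$ is isomorphic as a graded
algebra to $\Tor_{H^*(BL)}(\kk,\kk[\Sigma])$ with its canonical product.
\end{theorem}

The statement for general $\kk$ requires some notation. Choose a basis of the
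lattice $N=H_1(L;\Z)$, and write $x^1,\dots,x^n$ for the coordinates of
$x\in N$. Let $x_v\in N$ be the class of the $v$-th coordinate circle of $T$.
The torsion product is the cohomology of the Koszul complex
\begin{equation}\label{eq:koszul}
  \Kl_\Sigma={\textstyle\bigwedge}(\alpha_1,\dots,\alpha_n)\otimes\kk[\Sigma],
  \qquad
  d=-\sum_{v,j}x_v^j\,t_v\,\iota_j .
\end{equation}
Here $\alpha_j$ has degree $1$, and $\iota_j$ is the contraction
$\partial/\partial\alpha_j$. Set $q_{ij}=0$ for $i<j$ and
\begin{equation}\label{eq:q}
  q_{ii}=\sum_v\binom{x_v^i}{2}\,t_v,
  \qquad
  q_{ij}=\sum_v x_v^i\,x_v^j\,t_v\quad\text{for $i>j$.}
\end{equation}
The \emph{twisted product} on $\Kl_\Sigma$ is the $\kk[\Sigma]$-bilinear map
given for $i_1<\dots<i_k$ by
\begin{equation}\label{eq:star}
  \alpha_{i_1}\cdots\alpha_{i_k}*\eta=c_{i_1}\cdots c_{i_k}(\eta),
  \qquad\text{where}\qquad
  c_i=\alpha_i+\sum_j q_{ij}\,\iota_j ,
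\end{equation}
and $\alpha_i$ acts by exterior multiplication from the left. We check in
Remark~\ref{rem:closed} that this is the product defined in \cite{Fr21}.

\begin{theorem}\label{thm:general}
For any $\kk$, the graded algebra $H_K^*(Z_\Sigma)$ is isomorphic to
$\Tor_{H^*(BL)}(\kk,\kk[\Sigma])$ with the product induced by $*$.
\end{theorem}

We prove both theorems for all closed subgroups $K$ and all simplicial posets
$\Sigma$, with isomorphisms that are natural under vertex-preserving morphisms.
Suppose that the isotropy groups of $K$ are finite of order invertible in
$\kk$. Then $H_K^*(Z_\Sigma)$ is the cohomology of $X_\Sigma$ and, if the data
come from a fan, that of the toric variety (Lemma~\ref{lem:free}). We therefore
recover \cite[Thms.~1.2, 1.3, 7.2, 8.2, Cors.~7.3, 8.3]{Fr21}, where $\kk$ is
assumed to be a principal ideal domain.

The argument in \cite{Fr21} combines the Eilenberg--Moore theorem, the
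Kadeishvili--Saneblidze product on one-sided bar constructions, the homotopy
Gerstenhaber formality theorem of the companion paper \cite{Fr21b}, and a
recursively defined chain homotopy. As far as we know, it has been the only
proof so far. The work of Franz--Fu \cite{FF} builds on it, and the short
argument in \cite{Fr20a} covers the case $K=1$.

We need none of these four ingredients, nor any cochain operation besides the
cup product. Our proof has two steps. In Section~\ref{sec:model} we show that
$H_K^*(Z_\Sigma)$ is computed by a differential graded algebra (dga) $A_\Sigma$
consisting of the cochains of the discrete group $N$ with values in
$\kk[\Sigma]$. In Section~\ref{sec:twisted} we let $A_\Sigma$ \emph{act} on
$\Kl_\Sigma$. The action comes from writing the Laurent polynomial
\begin{equation}
  W=\sum_v t_v\,(z^{x_v}-1)
\end{equation}
as the square of an operator on $\Kl_\Sigma$ depending on
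$z=(z_1,\dots,z_n)$. At $z=1$ this operator is the Koszul differential, and up
to sign its partial derivatives there are the $c_i$. Theorem~\ref{thm:general}
follows at once. For Theorem~\ref{thm:two} one replaces $z^{x_v}-1$ by
$\frac12(z^{x_v}-z^{-x_v})$.

Several ideas are borrowed. The model $A_\Sigma$ is a variant of Franz's
singular Cartan model \cite{Fr03a}, \cite{Fr03b}; compare also his model for
real toric spaces \cite{Fr20b}. The recursion in Lemma~\ref{lem:u} is his as
well, see \cite{Fr21b} and \cite[Sec.~4.1]{FF}, and our use of the shuffle map
follows \cite{Fr20a}. The map $\Phi$ below and the symmetrized loop of
Section~\ref{sec:two} are modelled on \cite{Fr21}. Our operator is a Koszul
matrix factorization, whose relation to Clifford algebras is well known
\cite{Dy}, \cite{PV}. The passage from it to an action is the usual
construction with a twisting cochain \cite{Br}, here with curvature as in
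\cite{Tu}. What we believe to be new is the use of this action to compute the
cup product. We prove everything we need from these sources.

\section{Bar constructions}\label{sec:bar}

\subsection{Chains}

We write $C(Y)$ for the normalized singular chains of a space $Y$. They form a
differential graded coalgebra (dgc) under the Alexander--Whitney diagonal
$\Delta$. The dual of a dgc is a dga via $d\gamma=\gamma\circ d$ and
$(\gamma\gamma')(c)=\sum\gamma(c')\gamma'(c'')$, where
$\Delta c=\sum c'\otimes c''$. Products of spaces carry the compactly generated
topology.

The shuffle map $\times\colon C(Y)\otimes C(Y')\to C(Y\times Y')$ is natural,
associative, graded commutative and a morphism of dgcs \cite[Sec.~17]{EM}. So
if a commutative topological group $G$ acts on $Y$, then $C(G)$ is a graded
commutative dga, $C(Y)$ is a module over it, and
$C(G)\otimes C(Y)\to C(Y)$ is a morphism of dgcs. Let $\lambda\in C_1(G)$ be a
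linear combination of loops based at the identity. Then
\begin{equation}\label{eq:loop}
  d\lambda=0,\qquad \lambda\cdot\lambda=0,\qquad
  \Delta(\lambda\cdot c)=(\lambda\otimes1+1\otimes\lambda)\cdot\Delta c
\end{equation}
for $c\in C(Y)$, with the usual Koszul sign in the last formula. Indeed, loops
are primitive cycles, they anticommute, and the two simplices in the square of a
single loop cancel.

\subsection{Tori}

Identify $L$ with $N_\R/N$. The group ring of $N$ is
$R=\kk[z_1^{\pm1},\dots,z_n^{\pm1}]$, and $a\in N$ corresponds to the monomial
$z^a$. The ideal $I=\{r\in R\mid r(1)=0\}$ has the basis $z^a-1$ with $a\ne0$.
For $a_1,\dots,a_k\in N$ let
\begin{equation}
  [z^{a_1}-1|\dots|z^{a_k}-1]\in C_k(L)
\end{equation}
be the image of the affine simplex in $N_\R$ with vertices
$0$, $a_1$, $a_1+a_2$, \dots, $a_1+\dots+a_k$. This simplex is degenerate
exactly if some $a_i$ vanishes. Multilinear extension thus embeds
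$I^{\otimes k}$ as a submodule $\BB_k\subset C_k(L)$. On
$\BB=\bigoplus_k\BB_k$, the differential, the diagonal and the product of
$C(L)$ are given by the familiar formulas for the bar construction,
\begin{align}
  d\,[r_1|\dots|r_k]
  &=\sum_{i=1}^{k-1}(-1)^i\,[r_1|\dots|r_ir_{i+1}|\dots|r_k],\label{eq:bar-d}\\
  \Delta[r_1|\dots|r_k]
  &=\sum_{i=0}^{k}[r_1|\dots|r_i]\otimes[r_{i+1}|\dots|r_k],\label{eq:bar-diag}\\
  [r]\cdot[r_1|\dots|r_k]
  &=\sum_{i=0}^{k}(-1)^i\,[r_1|\dots|r_i|r|r_{i+1}|\dots|r_k].\label{eq:bar-sh}
\end{align}
For \eqref{eq:bar-d} one uses $(z^a-1)(z^b-1)=(z^{a+b}-1)-(z^a-1)-(z^b-1)$.

The inclusion $\BB\subset C(L)$ is a homotopy equivalence. It arises by applying
$\kk\otimes_R-$ to an inclusion of free $R$-resolutions of $\kk$, namely that of
the normalized standard resolution, spanned by the affine simplices with
vertices in $N$, into $C(N_\R)$.

For $r\in R$ we write $\partial_ir=(\partial r/\partial z_i)(1)\in\kk$, so that
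$\partial_iz^a=a^i$. The $\partial_i$ vanish on $I^2$, hence they are cocycles
of degree $1$ in $\BB^*$. Their classes are dual to the basis of $N$, and
$H^*(\BB^*)=H^*(L)$ is the exterior algebra on them.

\section{Partial quotients and toric varieties}\label{sec:toric}

From now on $\Sigma$ is a finite simplicial poset on $V$, possibly with ghost
vertices \cite[Sec.~2.8]{BP15}. The faces of $\sigma\in\Sigma$ correspond to the
subsets of its vertex set $V(\sigma)\subset V$. A morphism of such posets is
\emph{vertex-preserving} if it does not change $V(\sigma)$, and ``natural''
always refers to these morphisms. For an $S^1$-space $Y$ containing $S^1$ we
define the $T$-space
\begin{equation}
  Z_\Sigma(Y)=\colim_{\sigma\in\Sigma}\;
  Y^{V(\sigma)}\times(S^1)^{V\setminus V(\sigma)} .
\end{equation}
The moment-angle complex is $Z_\Sigma=Z_\Sigma(D^2)$.

The face ring $\kk[\Sigma]$ is the limit over $\sigma\in\Sigma$ of the
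polynomial rings $\kk[t_v\mid v\in V(\sigma)]$ \cite[Lemma~2.5]{LP}. It is
therefore dual to the colimit $\kk\langle\Sigma\rangle$ of the dual coalgebras.
The latter is spanned by elements $y_{\sigma,m}$ of degree $2|m|$, dual to the
monomials $t^m$, where $m\in\N^V$ is supported in $V(\sigma)$ and
$|m|=\sum_v m_v$. They satisfy $y_{\sigma,m}=y_{\sigma',m}$ for
$\sigma\le\sigma'$, and those for which the support of $m$ equals $V(\sigma)$
form a basis. The diagonal and the transpose of multiplication by $t_v$ are
\begin{equation}
  \Delta y_{\sigma,m}=\sum_{m'+m''=m}y_{\sigma,m'}\otimes y_{\sigma,m''},
  \qquad
  t_v\,y_{\sigma,m}=y_{\sigma,m-e_v},
\end{equation}
where $e_v$ is the $v$-th unit vector and $t_v\,y_{\sigma,m}=0$ if $m_v=0$.

Toric varieties fit in as follows. Given a simplicial fan in $N_\R$, let
$\Sigma$ be its simplicial complex and $x_v$ the primitive generators of its
rays. Add ghost vertices until the $x_v$ span $N_\R$, and let $K$ be the kernel
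of the resulting surjection $T\to L$. By Cox's construction \cite{Cox}, the toric
variety is the orbit space $Y_\Sigma=U_\Sigma/K_\C$ of the complexification of
$K$, where $U_\Sigma$ is the union of the sets
$U_\sigma=\C^\sigma\times(\C^\times)^{V\setminus\sigma}$. The isotropy groups of
$K_\C$ are finite and agree with those of $K$ on $Z_\Sigma$. They are trivial if
$Y_\Sigma$ is smooth. Moreover, $Z_\Sigma$ is a $T$-equivariant deformation
retract of $U_\Sigma$ \cite[Thm.~4.7.5]{BP15}.

The following standard fact is needed only to pass from equivariant to ordinary
cohomology.

\begin{lemma}\label{lem:free}
Suppose that the isotropy groups of $K$ on $Z_\Sigma$ are finite of order
invertible in $\kk$. Then the canonical map $H^*(X_\Sigma)\to H_K^*(Z_\Sigma)$
is an isomorphism. If $\Sigma$ and $K$ come from a fan, then also
$H^*(Y_\Sigma)\cong H_K^*(Z_\Sigma)$ as algebras.
\end{lemma}

\begin{proof}
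Let $O\subset Z_\Sigma$ be a $T$-orbit, and let $\Gamma\subset K$ be the common
isotropy group of its points. The map $EK\times_KO\to O/K$ is a bundle with the
$\kk$-acyclic fibre $B\Gamma$, hence an isomorphism in cohomology. Since
$Z_\Sigma$ is a finite $T$-CW complex, the first claim follows by induction over
the cells.

Each $U_\sigma$ deformation retracts equivariantly onto an orbit of
$(\C^\times)^V$. The same argument and the Mayer--Vietoris sequence thus give
$H^*(Y_\Sigma)\cong H^*_{K_\C}(U_\Sigma)$. This equals
$H_K^*(U_\Sigma)=H_K^*(Z_\Sigma)$ because $K_\C/K$ is contractible.
\end{proof}

\section{A dga model}\label{sec:model}

Fix a Laurent polynomial $p$ over $\kk$ in one variable such that
\begin{equation}\label{eq:p}
  p(1)=0\qquad\text{and}\qquad p'(1)=1 .
\end{equation}
We will take $p(z)=z-1$ or $p(z)=\frac12(z-z^{-1})$. In the notation of
Section~\ref{sec:bar} for the lattice $\Z$, the chain $\lambda=[p]\in C_1(S^1)$
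is a linear combination of loops, and it generates $H_1(S^1)$. Its image under
the $v$-th map $S^1\to T\to L$ is $[p_v]$, where $p_v=p(z^{x_v})\in I$.

\subsection{The circle}

We use Milgram's model $E$ of the universal free $S^1$-space \cite{Mi}. It is
the geometric realization of the simplicial space $k\mapsto(S^1)^{k+1}$ whose
face and degeneracy maps omit and repeat coordinates. Thus a point of $E$ is an
ordered formal sum
\begin{equation}\label{eq:E}
  s_0\langle g_0\rangle+\dots+s_k\langle g_k\rangle,
  \qquad (s_0,\dots,s_k)\in\Delta^k,\quad g_j\in S^1,
\end{equation}
where terms with $s_j=0$ may be dropped and adjacent terms with equal $g_j$ may
be merged. The circle acts by multiplying all $g_j$. Let $E_k$ be the subspace of
sums with at most $k+1$ terms, so that $E_{-1}=\varnothing$ and $E_0=S^1$.
Setting $g_j=g_0\exp(2\pi i(\theta_1+\dots+\theta_j))$ shows that $E_k$ is
obtained from $E_{k-1}$ by attaching a single free cell
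\begin{equation}
  S^1\times\Delta^k\times[0,1]^k\approx S^1\times D^{2k}.
\end{equation}
Hence $H_*(E_k,E_{k-1})$ is a free $H_*(S^1)$-module on the class of the disc
$1\times D^{2k}$.

The homotopy $(s,e)\mapsto s\langle1\rangle+(1-s)e$ contracts $E$ to the point
$u_0=\langle1\rangle$. It gives a cone $h\phi$ over each singular $l$-simplex
$\phi$ in $E$,
\begin{equation}
  (h\phi)(s_0,\dots,s_{l+1})=s_0\langle1\rangle+(1-s_0)\,
  \phi\Bigl(\frac{s_1}{1-s_0},\dots,\frac{s_{l+1}}{1-s_0}\Bigr).
\end{equation}
Cones over degenerate simplices are degenerate. So are $hu_0$ and $hh\phi$, the
latter because it depends on $s_0$ and $s_1$ only through their sum. The face of
$h\phi$ opposite to the initial vertex is $\phi$, and the faces containing that
vertex are the vertex itself and the cones over the faces of $\phi$. We
therefore obtain an operator $h$ on $C(E)$ that maps $C(E_{k-1})$ to $C(E_k)$
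and satisfies
\begin{equation}\label{eq:h}
  hu_0=0,\quad hh=0,\quad
  \Delta hc=u_0\otimes hc+(h\otimes1)\Delta c,\quad
  dhc+hdc=c,
\end{equation}
the last identity for $c$ of positive degree.

\begin{lemma}\label{lem:u}
Define $u_k=h(\lambda\cdot u_{k-1})\in C_{2k}(E_k)$ for $k\ge1$. Then
\begin{equation*}
  du_k=\lambda\cdot u_{k-1},\qquad
  \Delta u_k=\sum_{i+j=k}u_i\otimes u_j,
\end{equation*}
and the class of $u_k$ generates $H_{2k}(E_k,E_{k-1})\cong\kk$.
\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being clear with $u_{-1}=0$. By
\eqref{eq:loop}, $d(\lambda\cdot u_{k-1})=-\lambda\cdot\lambda\cdot u_{k-2}=0$,
so that $du_k=\lambda\cdot u_{k-1}$ by \eqref{eq:h}. Since $hu_i=0$ for all $i$,
we also get
\begin{equation*}
  \Delta u_k=u_0\otimes u_k+(h\otimes1)\sum_{i+j=k-1}
  \bigl(\lambda\cdot u_i\otimes u_j+u_i\otimes\lambda\cdot u_j\bigr)
  =\sum_{i+j=k}u_i\otimes u_j .
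\end{equation*}
The connecting map $H_{2k}(E_k,E_{k-1})\to H_{2k-1}(E_{k-1},E_{k-2})$ is a map
between free modules of rank one. It sends the class of $u_k$ to that of
$\lambda\cdot u_{k-1}$, which is a generator by induction. Hence the class of
$u_k$ is a generator, too.
\end{proof}

\subsection{The general case}

Evaluating the sums \eqref{eq:E} in $\C$ defines an equivariant map $E\to D^2$
that is the identity on $S^1$. Both spaces are contractible and both pairs have
the homotopy extension property, so this map is a homotopy equivalence relative
to $S^1$ \cite[Prop.~0.19]{Ha}. Applying the homotopies in each coordinate shows
that the $T$-map $Z_\Sigma(E)\to Z_\Sigma$ is a homotopy equivalence. As $T$ acts
freely on $Z_\Sigma(E)$, we get a natural isomorphism of algebras
\begin{equation}\label{eq:borel}
  H_K^*(Z_\Sigma)\cong H^*(\tilde X),
  \qquad\text{where}\qquad \tilde X=Z_\Sigma(E)/K .
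\end{equation}

Consider the graded coalgebra $M_\Sigma=\kk\langle\Sigma\rangle\otimes\BB$ with
the differential
\begin{equation}
  d(y\otimes b)=y\otimes db+\sum_v t_v\,y\otimes[p_v]\cdot b .
\end{equation}
It is a dgc by \eqref{eq:loop}. Its dual is the dga
$A_\Sigma=\BB^*\otimes\kk[\Sigma]$. We view an element
$\gamma\in(\BB_k)^*\otimes\kk[\Sigma]$ as a linear map $\BB_k\to\kk[\Sigma]$ and
call $k$ its \emph{length}. If $\gamma'$ has length $l$, then
\begin{align}
  (\gamma\gamma')[r_1|\dots|r_{k+l}]
  &=\gamma[r_1|\dots|r_k]\;\gamma'[r_{k+1}|\dots|r_{k+l}],\label{eq:A-prod}\\
  (d\gamma)(b)&=\gamma(db)+\sum_v t_v\,\gamma\bigl([p_v]\cdot b\bigr).
  \label{eq:A-d}
\end{align}

\begin{proposition}\label{prop:model}
There is a natural quasi-isomorphism of dgas $C^*(\tilde X)\to A_\Sigma$. In
particular, $H_K^*(Z_\Sigma)\cong H^*(A_\Sigma)$ as graded algebras.
\end{proposition}

\begin{proof}
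The cross product of the chains $u_{m_v}$, $v\in V$, is a chain in
$E^{V(\sigma)}\times(S^1)^{V\setminus V(\sigma)}$ whenever $m$ is supported in
$V(\sigma)$. Let $F(y_{\sigma,m})$ be its image in $C(\tilde X)$. This is
compatible with inclusions of faces and so defines a natural map
$F\colon\kk\langle\Sigma\rangle\to C(\tilde X)$. By Lemma~\ref{lem:u} and the
properties of the shuffle map, $F$ is a morphism of graded coalgebras, and
\begin{equation*}
  dF(y)=\sum_v[p_v]\cdot F(t_v\,y).
\end{equation*}
No signs occur because the $u_k$ have even degrees. Using the action of $L$ on
$\tilde X$, we put
\begin{equation*}
  \psi\colon M_\Sigma\to C(\tilde X),\qquad y\otimes b\mapsto b\cdot F(y).
\end{equation*}
This is a composition of morphisms of coalgebras. It is a chain map since
$(-1)^{|b|}\,b\cdot[p_v]=[p_v]\cdot b$.

The products of the cells of $E$ turn $Z_\Sigma(E)$ into a free $T$-CW complex
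with one cell $T\times D^{2|m|}$ for each basis element $y_{\sigma,m}$. Hence
$\tilde X$ is a free $L$-CW complex with cells $L\times D^{2|m|}$. Filter
$\tilde X$ by the unions $\tilde X_k$ of the cells with $|m|\le k$, and filter
$M_\Sigma$ by $|m|$ as well. Then $\psi$ preserves the filtrations and induces
the map
\begin{equation}\label{eq:gr}
  \kk\langle\Sigma\rangle_{2k}\otimes H_*(L)\to H_*(\tilde X_k,\tilde X_{k-1}),
  \qquad y\otimes b\mapsto b\cdot F(y)
\end{equation}
on the homology of the $k$-th quotient. The target is a free $H_*(L)$-module on
the discs $1\times D^{2k}$. By Lemma~\ref{lem:u}, each $u_{m_v}$ represents a
unit multiple of the disc in $(E_{m_v},E_{m_v-1})$. Taking cross products, we see
that $F$ sends each basis element to a unit multiple of the class of the
corresponding disc. So \eqref{eq:gr} is bijective.

By the five lemma and passage to the union over all $k$, the map $\psi$ is a
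quasi-isomorphism. Both complexes are free and bounded below, so $\psi$ is a
homotopy equivalence. Its transpose is the required map, and the last claim
follows from \eqref{eq:borel}.
\end{proof}

\section{A twisted product on the Koszul complex}\label{sec:twisted}

The rest of the proof is algebraic. Let $\End(\Kl_\Sigma)$ be the dga of
$\kk[\Sigma]$-linear endomorphisms of $\Kl_\Sigma$, whose differential is the
graded commutator $[d,-]$. Its elements $\alpha_i$ and $\iota_i$ square to zero,
and any two of them anticommute except that $\alpha_i\iota_i+\iota_i\alpha_i=1$.

We allow any linear forms $q_{ij}$ in the $t_v$ with $q_{ij}=0$ for $i<j$, and
we define $c_i$ and $*$ by \eqref{eq:star}. If all $q_{ij}$ vanish, then $*$ is
the canonical product.

\begin{lemma}\label{lem:dga}
The product $*$ makes $\Kl_\Sigma$ a dga with unit $1$.
\end{lemma}

\begin{proof}
We have $c_i^2=q_{ii}$ and $c_ic_j+c_jc_i=q_{ij}$ for $i>j$, as well as
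$[d,c_i]=d\alpha_i\in\kk[\Sigma]$. So the monomials $c_{i_1}\cdots c_{i_k}$ with
$i_1<\dots<i_k$ span a sub-dga of $\End(\Kl_\Sigma)$ over $\kk[\Sigma]$. Since
$c_i$ involves only the $\iota_j$ with $j\le i$, evaluation at $1$ sends such a
monomial to $\alpha_{i_1}\cdots\alpha_{i_k}$. Evaluation is thus an isomorphism
of complexes from this sub-dga to $\Kl_\Sigma$, and it carries composition
to $*$.
\end{proof}

\begin{remark}\label{rem:closed}
In \cite[Sec.~7]{Fr21} the twisted product is defined as
\begin{equation*}
  \tilde\mu=\mu\prod_{i\ge j}\bigl(1-q_{ij}\,\iota_i\otimes\iota_j\bigr)
  =\mu\prod_i\bigl(1-\iota_i\otimes\theta_i\bigr),
  \qquad \theta_i=\sum_{j\le i}q_{ij}\,\iota_j,
\end{equation*}
where $\mu$ is the canonical product and the factors commute. Clearly
$\tilde\mu(1\otimes\eta)=\eta$. To see that $\tilde\mu$ equals $*$, it is
therefore enough to show
$\tilde\mu(\alpha_i\xi\otimes\eta)=c_i\,\tilde\mu(\xi\otimes\eta)$ for
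$\xi\in\bigwedge(\alpha_{i+1},\dots,\alpha_n)$. All factors but the $i$-th
commute with $\alpha_i\otimes1$, and together they turn $\xi\otimes\eta$ into a
sum of terms $\xi'\otimes\eta'$ of the same kind. The $i$-th factor fixes
$\xi'\otimes\eta'$, and it sends $\alpha_i\xi'\otimes\eta'$ to
$\alpha_i\xi'\otimes\eta'+(-1)^{|\xi'|}\xi'\otimes\theta_i\eta'$. The image of
this under $\mu$ is $c_i(\xi'\eta')$ because $\theta_i\xi'=0$.
\end{remark}

Let $\gamma_i=-\partial_i\in A_\Sigma$, an element of length $1$. Define the
natural $\kk[\Sigma]$-linear map
\begin{equation}
  \Phi\colon\Kl_\Sigma\to A_\Sigma,\qquad
  \alpha_{i_1}\cdots\alpha_{i_k}\mapsto\gamma_{i_1}\cdots\gamma_{i_k}
  \quad\text{for $i_1<\dots<i_k$.}
\end{equation}

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is a quasi-isomorphism of complexes.
\end{lemma}

\begin{proof}
By \eqref{eq:p} we have $\partial_ip_v=x_v^i$, hence
$d\gamma_i=-\sum_vx_v^i\,t_v=d\alpha_i$ by \eqref{eq:A-d}. This element is
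central in $A_\Sigma$, so the Leibniz rule shows that $\Phi$ is a chain map.
Filter both complexes by the degree in $\kk[\Sigma]$; the filtrations are finite
in each total degree. The associated graded map is the tensor product of the
free module $\kk[\Sigma]$ with a map
$\bigwedge(\alpha_1,\dots,\alpha_n)\to\BB^*$. The latter is a quasi-isomorphism
because $H^*(\BB^*)$ is the exterior algebra on the classes of the $\gamma_i$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:action}
Suppose that there are $w_{vj}\in R$ with
\begin{equation}\label{eq:w}
  p_v=\sum_j p(z_j)\,w_{vj}\qquad\text{and}\qquad
  q_{ij}=\sum_v(\partial_iw_{vj})\,t_v
\end{equation}
for all $v$, $i$ and $j$. Then the following hold.
\begin{enumerate}
\item There is a $\kk[\Sigma]$-linear morphism of dgas
  $\rho\colon A_\Sigma\to\End(\Kl_\Sigma)$ with $\rho(\gamma_i)=c_i$.
\item The map $\Phi$ induces an isomorphism of algebras
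  $H^*(\Kl_\Sigma,*)\to H^*(A_\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the algebra $R\otimes\End(\Kl_\Sigma)$ consider the elements
\begin{equation*}
  \delta=-\sum_j p(z_j)\otimes\alpha_j-\sum_{v,j}w_{vj}\otimes t_v\,\iota_j
  \qquad\text{and}\qquad
  W=\sum_v p_v\otimes t_v
\end{equation*}
of degrees $1$ and $2$. The commutation rules and the first identity in
\eqref{eq:w} give $\delta^2=W$. Applying $\partial_j$ to that identity yields
$w_{vj}(1)=x_v^j$. So the value of $\delta$ at $z=1$ is the differential $d$
from \eqref{eq:koszul}. Hence $\tau=\delta-1\otimes d$ lies in
$I\otimes\End(\Kl_\Sigma)$, and $\delta^2=W$ becomes
\begin{equation}\label{eq:mc}
  [d,\tau]=W-\tau^2 .
\end{equation}

Extend each $\gamma\in A_\Sigma$ of length $k$ to arguments in
$I\otimes\End(\Kl_\Sigma)$ by
\begin{equation*}
  \gamma[r_1\otimes f_1|\dots|r_k\otimes f_k]
  =\gamma[r_1|\dots|r_k]\,f_1\cdots f_k\in\End(\Kl_\Sigma),
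\end{equation*}
and define
\begin{equation*}
  \rho(\gamma)=\gamma[\tau|\dots|\tau].
\end{equation*}
This map preserves degrees and is $\kk[\Sigma]$-linear and unital. It is
multiplicative by \eqref{eq:A-prod}. The Leibniz rule and \eqref{eq:mc} give
\begin{equation*}
  [d,\rho(\gamma)]
  =\sum_{i=1}^k(-1)^i\,\gamma[\tau|\dots|\tau^2|\dots|\tau]
  +\sum_{i=1}^k(-1)^{i-1}\,\gamma[\tau|\dots|W|\dots|\tau],
\end{equation*}
with $\tau^2$ and $W$ in the $i$-th position. By \eqref{eq:bar-d}, the first sum
is $\rho$ applied to the first term of $d\gamma$ in \eqref{eq:A-d}. By
\eqref{eq:bar-sh}, the second sum is $\rho$ applied to the second term. Thus
$\rho$ is a chain map. Finally,
\begin{equation*}
  \rho(\gamma_i)=-(\partial_i\otimes1)(\delta)
  =\alpha_i+\sum_{v,j}(\partial_iw_{vj})\,t_v\,\iota_j=c_i .
\end{equation*}

(2) By the first part and \eqref{eq:star} we have
$\rho(\Phi(\xi))(\eta)=\xi*\eta$ for all $\xi,\eta\in\Kl_\Sigma$. The chain map
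$\Psi\colon A_\Sigma\to\Kl_\Sigma$, $\gamma\mapsto\rho(\gamma)(1)$ therefore
satisfies
\begin{equation*}
  \Psi(\Phi(\xi))=\xi
  \qquad\text{and}\qquad
  \Psi\bigl(\Phi(\xi)\,\Phi(\eta)\bigr)=\xi*\eta .
\end{equation*}
By Lemma~\ref{lem:Phi} and the first identity, $H^*(\Psi)$ is the inverse of
$H^*(\Phi)$. The second identity then shows that $\Phi(\xi)\Phi(\eta)$ and
$\Phi(\xi*\eta)$ are cohomologous for cocycles $\xi$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $p(z)=z-1$. There is the telescoping sum
\begin{equation}\label{eq:telescope}
  z^{x_v}-1=\sum_j(z_j-1)\,w_{vj},
  \qquad
  w_{vj}=\frac{z_j^{x_v^j}-1}{z_j-1}\,\prod_{i>j}z_i^{x_v^i}.
\end{equation}
For any integer $a$, the Laurent polynomial $(z^a-1)/(z-1)$ has value $a$ and
derivative $\binom a2$ at $z=1$. Hence $\partial_iw_{vj}$ equals $0$ for $i<j$,
$\binom{x_v^i}{2}$ for $i=j$ and $x_v^ix_v^j$ for $i>j$. So \eqref{eq:w} holds
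for the twisting terms \eqref{eq:q}. Now combine Propositions~\ref{prop:model}
and~\ref{prop:action}. The resulting isomorphism is natural because
\eqref{eq:borel}, $\psi$ and $\Phi$ are.
\end{proof}

\section{The case where \texorpdfstring{$2$}{2} is invertible}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $p(z)=\frac12(z-z^{-1})$. Substituting $z_j^2$ for $z_j$ in
\eqref{eq:telescope} shows that $p_v=\frac12z^{-x_v}(z^{2x_v}-1)$ lies in the
ideal generated by the elements $z_j^2-1=2z_j\,p(z_j)$. We can thus write
$p_v=\sum_jp(z_j)\,w_{vj}$ with $w_{vj}\in R$.

The involution $r\mapsto\bar r$ of $R$ that inverts all $z_j$ changes the signs
of $p_v$ and of each $p(z_j)$. We may therefore replace $w_{vj}$ by
$\frac12(w_{vj}+\bar w_{vj})$. Since $\partial_i\bar r=-\partial_ir$, we then
have $\partial_iw_{vj}=0$ for all $i$. So \eqref{eq:w} holds with $q_{ij}=0$,
and Propositions~\ref{prop:model} and~\ref{prop:action} give a natural
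isomorphism for the canonical product.
\end{proof}

\section{Concluding remarks}

\subsection{Cyclic groups}

Let $\Sigma$ be the full simplex on one vertex and $K$ the group of $b$-th roots
of unity, so that $H_K^*(Z_\Sigma)=H^*(BK)$. For $p(z)=z-1$ we get
$W=t\,(z^b-1)$. Its linear and quadratic Taylor coefficients at $z=1$ give
$d\alpha=-b\,t$ and $\alpha*\alpha=\binom b2\,t$, which is the classical
description of the cohomology ring of a cyclic group.

For $b=3$ and $\kk=\Z_3$ the differential on $\Kl_\Sigma$ vanishes, while the
Massey product $\langle\alpha,\alpha,\alpha\rangle$ in $H^*(BK)$ does not
\cite{Kr}. In general, then, $(\Kl_\Sigma,*)$ is not quasi-isomorphic to
$A_\Sigma$ as a dga. This is why we compare the two through a module structure.

\subsection{Naturality}

We have shown naturality for vertex-preserving morphisms, as in \cite{Fr21}. We
have not checked whether our isomorphisms coincide with those constructed there.
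The behaviour of the latter under general toric morphisms is described in
\cite{FF}.

\begin{thebibliography}{99}

\bibitem{BBP} I.~V.~Baskakov, V.~M.~Buchstaber, T.~E.~Panov,
Cellular cochain algebras and torus actions,
\emph{Russian Math. Surveys} \textbf{59} (2004), 562--563.

\bibitem{Br} E.~H.~Brown, Jr., Twisted tensor products, I,
\emph{Ann. of Math.} \textbf{69} (1959), 223--246.

\bibitem{BP02} V.~M.~Buchstaber, T.~E.~Panov,
\emph{Torus actions and their applications in topology and combinatorics},
Amer. Math. Soc., 2002.

\bibitem{BP15} V.~M.~Buchstaber, T.~E.~Panov,
\emph{Toric topology}, Amer. Math. Soc., 2015.

\bibitem{Cox} D.~A.~Cox, The homogeneous coordinate ring of a toric variety,
\emph{J. Algebraic Geom.} \textbf{4} (1995), 17--50.

\bibitem{Dy} T.~Dyckerhoff,
Compact generators in categories of matrix factorizations,
\emph{Duke Math. J.} \textbf{159} (2011), 223--274.

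\bibitem{EM} S.~Eilenberg, J.~C.~Moore, Homology and fibrations I,
\emph{Comment. Math. Helv.} \textbf{40} (1966), 199--236.

\bibitem{Fr03a} M.~Franz, Koszul duality and equivariant cohomology for tori,
\emph{Int. Math. Res. Not.} (2003), 2255--2303.

\bibitem{Fr03b} M.~Franz, On the integral cohomology of smooth toric varieties,
arXiv:math/0308253.

\bibitem{Fr06} M.~Franz, The integral cohomology of toric manifolds,
\emph{Proc. Steklov Inst. Math.} \textbf{252} (2006), 53--62.

\bibitem{Fr21} M.~Franz, The cohomology rings of smooth toric varieties and
quotients of moment-angle complexes,
\emph{Geom. Topol.} \textbf{25} (2021), 2109--2144; arXiv:1907.04791.

\bibitem{Fr21b} M.~Franz,
Homotopy Gerstenhaber formality of Davis--Januszkiewicz spaces,
\emph{Homology Homotopy Appl.} \textbf{23} (2021), 325--347.

\bibitem{Fr20a} M.~Franz, Dga models for moment-angle complexes,
arXiv:2006.01571.

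\bibitem{Fr20b} M.~Franz, The cohomology rings of real toric spaces and smooth
real toric varieties, arXiv:2008.08961.

\bibitem{FF} M.~Franz, X.~Fu, Cohomology of smooth toric varieties: naturality,
arXiv:2104.03825.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic topology},
Cambridge Univ. Press, 2002.

\bibitem{Kr} D.~Kraines, Massey higher products,
\emph{Trans. Amer. Math. Soc.} \textbf{124} (1966), 431--449.

\bibitem{LP} Z.~L\"u, T.~Panov, Moment-angle complexes from simplicial posets,
\emph{Cent. Eur. J. Math.} \textbf{9} (2011), 715--730; arXiv:0912.2219.

\bibitem{Mi} R.~J.~Milgram, The bar construction and abelian $H$-spaces,
\emph{Illinois J. Math.} \textbf{11} (1967), 242--250.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, Chern characters and
Hirzebruch--Riemann--Roch formula for matrix factorizations,
\emph{Duke Math. J.} \textbf{161} (2012), 1863--1926.

\bibitem{Tu} J.~Tu, Matrix factorizations via Koszul duality, arXiv:1009.4151.

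\end{thebibliography}

\end{document}
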